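\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}[theorem]{Informal Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\dparam}{\Delta_{\mathrm{param}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{A Short Proof of the Separation Threshold\\ for Learning Mixtures of Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

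\begin{document}
\maketitle

\begin{abstract}
Regev and Vijayaraghavan [FOCS 2017] proved that a mixture of $k$ spherical Gaussians can be learned from polynomially many samples when its means are $\Omega(\sqrt{\log k})$ apart, and that this fails at separation $o(\sqrt{\log k})$. We give short, elementary proofs of both statements.
\begin{itemize}
\item The lower bound, including its version for random means, follows from one Gaussian integral and a resampling argument.
\item The upper bound follows from one inequality: if two separated mixtures are close in $L_1$, then the $L_1$ distances between their matched components add up to at most twice the distance between the mixtures. No iteration or dimension reduction is involved. The weights and variances may be unknown, and the required separation does not depend on their ratios.
\end{itemize}
The same idea gives a short analysis of an efficient algorithm that refines coarse estimates of the means.
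\end{abstract}

\section{Introduction}

A mixture of $k$ spherical Gaussians in $\R^d$ is a distribution with density
\[
f=\sum_{j=1}^k w_jg_j,\qquad g_j=\text{the density of }N(\mu_j,\sigma_j^2I),
\]
where the weights $w_j$ are positive and sum to one. The mixture is \emph{standard} if all $w_j=1/k$ and all $\sigma_j=1$. We observe independent samples from $f$ and wish to recover the parameters to accuracy $\delta$. If the means are very far apart, each sample can be traced to its component~\cite{Das99,VW04}. If they are very close, exponentially many samples may be needed~\cite{MV10}.

\begin{question}
How far apart must the means be before $\poly(k,d,1/\delta)$ samples determine them to accuracy $\delta$?
\end{question}

The main theorem of Regev and Vijayaraghavan~\cite{RV17} is that the answer has order $\sqrt{\log k}$. The delicate point is that this separation does not grow as $\delta\to0$. An inverse polynomial fraction of each component may lie closer to another mean than to its own. Once $\delta$ is smaller than that fraction, the overlap cannot be discarded as an error term. They overcome this with Newton's method, and later proofs use the EM algorithm. We show that a direct argument suffices.

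\subsection{Our Results}

We reprove both halves of the threshold theorem. Below, $\dparam$ is the distance between parameters given in Definition~\ref{def:param}.

\begin{itheorem}[Lower bound]\label{inf:lower}
For every $s(k)=o(\sqrt{\log k})$ there are two standard mixtures in dimension $O(\log k)$, each with means at least $s(k)$ apart, whose parameter distance is at least $1$ and whose $L_1$ distance is $k^{-\omega(1)}$.
\end{itheorem}

Telling these mixtures apart takes $k^{\omega(1)}$ samples. The formal statement, Theorem~\ref{thm:lower}, holds for randomly placed means and contains \cite[Theorem~3.1]{RV17}.

\begin{itheorem}[Upper bound]
If the means of a standard mixture are at least $200\sqrt{\min\{d,\ln k\}}$ apart, then $\poly(k,d,1/\delta)$ samples suffice to learn it to parameter distance $\delta$.
\end{itheorem}

The formal statement, Theorem~\ref{thm:upper}, contains \cite[Theorem~5.1]{RV17}. It allows arbitrary unknown weights and variances, and assumes no bound on the means. As in~\cite{RV17}, the algorithm takes exponential time.

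\paragraph{Iterative algorithm.}
Our proof of the threshold does not use the accuracy boosting algorithm of \cite[Theorem~4.1]{RV17}. Since that algorithm is efficient and useful in itself, Section~\ref{sec:iter} gives a separate short proof that boosting is possible in polynomial time, under weaker hypotheses. Our iteration takes logarithmically many rounds, where Newton's method takes doubly logarithmically many. We do not revisit the efficient initialization in constant dimension of \cite[Section~6]{RV17}.

\subsection{Prior Work and Comparison of Results}

\paragraph{Proofs by local refinement.}
The upper bound in~\cite{RV17} has two stages. A coarse identifiability theorem, with separate cases for means, variances and weights, supplies a starting point. Newton's method then refines it, after a reduction by PCA; the analysis needs estimates on the Jacobian, on the second derivative, and on the effect of sampling errors. Kwon and Caramanis~\cite{KC20} combine density estimation, a $k$-means step and a local convergence theorem for EM. They handle unknown weights and variances, and obtain a nearly optimal sample size, much smaller than ours. Segol and Nadler~\cite{SN21} sharpen the local analysis of EM for identity covariances. In all three papers the required separation grows as the weights become unbalanced.

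\paragraph{Identifiability inequalities.}
The results closest to our Proposition~\ref{prop:main} bound the distance between components by the distance between mixtures. Diakonikolas, Kane and Stewart~\cite[Appendix~B]{DKS17} do so for general Gaussians, under an overlap condition that tightens with the target accuracy. Zhang and Meil\u{a}~\cite{ZM23} give explicit bounds for separated spherical mixtures. Their bounds do not tend to zero with the $L_1$ distance, and they ask for a computable bound that is linear in it. Proposition~\ref{prop:main} is such a bound at our separation. Zhou et al.~\cite[Appendix~B]{ZXFD25} prove a local identifiability theorem for overparameterized fits. The inequalities of Nguyen et al.~\cite{NLRH26} allow small separation, with constants that depend on $k$ and on the size of the means.

\paragraph{Other related work.}
Liu and Li~\cite{LL22} give a polynomial time algorithm at separation $(\log k)^{1/2+c}$. Qiao et al.~\cite{QGRDZ22} nearly determine the threshold in dimension $O(\log k/\log\log k)$, where it is smaller.

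\subsection{Overview of Techniques}

\paragraph{Lower bound.}
We keep the idea of~\cite{RV17} of applying the pigeonhole principle to the moments of the means. In place of their Fourier estimates, tensor norms and passage from $L_2$ to $L_1$, we use a standard $\chi^2$ identity, in the manner of Wu and Yang~\cite{WY20}. To treat random means, we resample the mixture within its pigeonhole.

\paragraph{Upper bound.}
Write $f-f'=\sum_jh_j$, where $h_j=w_jg_j-w_j'g_j'$ is the difference of two nearby components. A Gaussian keeps almost all of its mass in its own Voronoi cell. The key observation is that $h_j$ also keeps almost all of \emph{its} $L_1$ mass there, however small that mass is. The reason is that the logarithm of a ratio of Gaussian densities is a quadratic polynomial, and such a polynomial cannot concentrate on a rare event. Functions that live mostly on disjoint sets cannot cancel much, so $\norm{f-f'}_1\ge\frac12\sum_j\norm{h_j}_1$. The overlap is now a \emph{relative} error, which is why the separation is independent of $\delta$. The same computation rules out unmatched components, so there is no coarse stage.

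It then suffices to find a separated mixture that is close to $f$ in $L_1$. This step is routine. We build candidates from the sample, as in the compression method of Ashtiani et al.~\cite{ABHLMP20}, and select one by Yatracos' rule~\cite{Yat85}, as~\cite{RV17} also do. Localizing to regions around the means is likewise taken from~\cite{RV17}. Anti-concentration of quadratics is a standard tool, and the $L_1$ distance between two Gaussians is well understood~\cite{DMR18}. Our contribution is to localize the differences and then sum over all components.

\section{Preliminaries}

We assume $k\ge2$ and write $\wmin=\min_jw_j$ and $\rho_\sigma=\sigma_{\max}/\sigma_{\min}$. The Euclidean norm is $|\cdot|$, and $Z$ is a standard Gaussian vector in $\R^d$. For a density $g$ we write $g(A)=\int_Ag$. The parameter $\sigma_j$ of~\cite{RV17} is $\sqrt{2\pi}$ times ours.

\begin{definition}[Parameter distance~\cite{RV17}]\label{def:param}
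For two mixtures with $k$ components, $\dparam(f,f')$ is the minimum, over all orderings of the components of $f'$, of
\[
\sum_{j=1}^k\left(\frac{|w_j-w_j'|}{\min\{w_j,w_j'\}}+\frac{|\mu_j-\mu_j'|+|\sigma_j-\sigma_j'|}{\min\{\sigma_j,\sigma_j'\}}\right).
\]
\end{definition}

\begin{definition}[Separation]
Put $\lambda=\sqrt{\min\{d,\ln k\}}$. A mixture is \emph{$s$-separated} if $|\mu_i-\mu_j|\ge s\lambda\max\{\sigma_i,\sigma_j\}$ for all $i\ne j$.
\end{definition}

Besides the inequalities of Hoeffding and Pinsker, we use the Paley--Zygmund inequality,
\[
\Pr\big[Y\ge\tfrac14\E Y\big]\ge\tfrac9{16}\,(\E Y)^2/\E Y^2\qquad(Y\ge0,\ 0<\E Y^2<\infty),
\]
and one tail bound.

\begin{lemma}\label{lem:tail}
Let $M=\max_v|\ip{Z,v}|$, where $v$ ranges over at most $2k$ unit vectors. Then $\Pr[M\ge12\lambda]\le2^{-33}$ and $\E[M^2\ind_{M\ge12\lambda}]\le10^{-4}$.
\end{lemma}
\begin{proof}
We have $\E e^{\ip{Z,v}^2/4}=\sqrt2$ and $M\le|Z|$, so $\E e^{M^2/4}\le\min\{2\sqrt2\,k,\,2^{d/2}\}\le e^{3\lambda^2}$. Since $\lambda^2\ge\ln2$, Markov's inequality gives the first bound. For the second, use $M^2\le3e^{M^2/8}\le3e^{M^2/4-18\lambda^2}$ when $M\ge12\lambda$.
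\end{proof}

\section{The Lower Bound at \texorpdfstring{$o(\sqrt{\log k})$}{o(sqrt(log k))} Separation}

For a tuple $\mu=(\mu_1,\dots,\mu_k)$, let $f_\mu$ be the standard mixture with these means.

\begin{theorem}\label{thm:lower}
Let $C\ge100$ and $k\ge C^8$, and put $d=\lfloor\ln k/(4\ln C)\rfloor$, $r=\sqrt{2\pi d}$ and $\Delta=C^{-20}r$. Let $B\subset\R^d$ be the ball of radius $r$ about the origin, and draw $\mu$ from the uniform distribution $\calD$ on $B^k$. With probability at least $1-2/k$ there is $\tilde\mu\in B^k$ such that the points of each tuple are pairwise at least $\Delta$ apart, and
\[
\dparam(f_\mu,f_{\tilde\mu})\ge\Delta,\qquad\norm{f_\mu-f_{\tilde\mu}}_1\le k^{-C}.
\]
\end{theorem}

\begin{remark}
Since $d\ge2$, we have $C^{4d}\le k\le C^{6d}$, and so $\Delta\ge C^{-21}\sqrt{2\pi\ln k}$. Dividing all lengths by $\sqrt{2\pi}$ gives \cite[Theorem~3.1]{RV17}, with $C^{-21}$ in place of the separation constant $C^{-24}$. Letting $C$ grow slowly with $k$ gives Informal Theorem~\ref{inf:lower}.
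\end{remark}

The theorem follows from a covering bound.

\begin{lemma}\label{lem:cover}
The set $B^k$ can be partitioned into at most $k^k$ Borel classes so that $\norm{f_\mu-f_{\tilde\mu}}_1\le k^{-C}$ whenever $\mu$ and $\tilde\mu$ lie in the same class.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Draw $\mu$ from $\calD$, and then draw $\tilde\mu$ from $\calD$ conditioned on the class of $\mu$. Both tuples have law $\calD$. A uniform point of $B$ lies within $\Delta$ of a given point with probability at most $C^{-20d}\le k^{-3}$. Hence each tuple fails to be separated with probability at most $1/(2k)$.

For fixed $\mu$, the tuples having all their points within $\Delta$ of $\{\mu_1,\dots,\mu_k\}$ have $\calD$-measure at most $(k\cdot k^{-3})^k=k^{-2k}$. Summing over the classes $Q$ of positive measure, $\tilde\mu$ is such a tuple with probability at most
\[
\sum_Q\calD(Q)\cdot\frac{k^{-2k}}{\calD(Q)}\le k^{-k}\le\frac1k.
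\]
Otherwise some $\tilde\mu_i$ is farther than $\Delta$ from every $\mu_j$, and the parameter distance is at least $\Delta$. So the pair $(\mu,\tilde\mu)$ has all the required properties with probability at least $1-2/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\varphi$ be the standard Gaussian density and let $\tau=\frac1k\sum_j(\delta_{\mu_j}-\delta_{\tilde\mu_j})$. Completing the square gives $\int\varphi(y-x)\varphi(y-x')/\varphi(y)\,dy=e^{\ip{x,x'}}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:chi}
\norm{f_\mu-f_{\tilde\mu}}_1^2\le\int\frac{(f_\mu-f_{\tilde\mu})^2}{\varphi}=\sum_{n\ge0}\iint\frac{\ip{x,x'}^n}{n!}\,d\tau(x)\,d\tau(x').
\end{equation}
For $n\ge20Cd$ the $n$th term is at most $4r^{2n}/n!\le4(2\pi ed/n)^n\le4C^{-n}$. These terms total at most $8C^{-20Cd}\le k^{-2C}/2$.

By the multinomial theorem, the other terms total $\sum_\alpha(m_\alpha(\mu)-m_\alpha(\tilde\mu))^2$. Here $\alpha$ ranges over the multi-indices of degree less than $20Cd$, and
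\[
m_\alpha(\mu)=\frac1k\sum_j\frac{\mu_j^\alpha}{\sqrt{\alpha!}},\qquad|m_\alpha(\mu)|\le e^{r^2/2}\le k.
\]
There are at most $(e(20C+1))^d\le C^{2d}\le\sqrt k$ such $\alpha$. Cut $[-k,k]$ into at most $k^{C+3}$ intervals of length at most $k^{-C-1}$, and classify $\mu$ by the intervals that contain the numbers $m_\alpha(\mu)$. There are at most $k^{(C+3)\sqrt k}\le k^k$ classes. Within a class, \eqref{eq:chi} is at most $\sqrt k\,k^{-2C-2}+k^{-2C}/2\le k^{-2C}$.
\end{proof}

\section{The Upper Bound at \texorpdfstring{$\Omega(\sqrt{\log k})$}{Omega(sqrt(log k))} Separation}

\begin{theorem}\label{thm:upper}
There is an algorithm that, given $k$, $\wmin$, numbers $\delta,\beta\in(0,1)$, and $\poly(d,1/\wmin,1/\delta,1/\beta)$ samples from a $200$-separated mixture $f$ of $k$ spherical Gaussians, outputs a mixture $f^*$ with $\dparam(f,f^*)\le\delta$ with probability at least $1-\beta$. If the weights and variances of $f$ are given, $f^*$ can be required to have the same ones.
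\end{theorem}

\begin{remark}
Theorem~5.1 of~\cite{RV17} assumes $|\mu_i-\mu_j|\ge c\sqrt{\log(\rho_\sigma/\wmin)}\,(\sigma_i+\sigma_j)$ for a large constant $c$. This implies our hypothesis, because $\wmin\le1/k$. Their sample bound is printed with $\log(1/\wmin)$, which must be read as $1/\wmin$: with $o(1/\wmin)$ samples the lightest component is unlikely to be seen.
\end{remark}

The theorem rests on the following inequality.

\begin{proposition}\label{prop:main}
Let $f=\sum_jw_jg_j$ and $f'=\sum_jw_j'g_j'$ be $100$-separated mixtures of $k$ spherical Gaussians, and suppose that $\norm{f-f'}_1<2^{-16}\wmin$, where $\wmin$ is the least weight of $f$. Then, after reordering the components of $f'$,
\[
\sum_{j=1}^k\norm{w_jg_j-w_j'g_j'}_1\le2\norm{f-f'}_1.
\]
Moreover $\dparam(f,f')=O(\norm{f-f'}_1/\wmin)$, with an absolute constant.
\end{proposition}

\subsection{From Proposition~\ref{prop:main} to Theorem~\ref{thm:upper}}

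Put $\eps=c\,\delta\wmin$ for a small absolute constant $c$. By the proposition, it suffices to find a $100$-separated mixture within $13\eps$ of $f$ in $L_1$.

\paragraph{Listing candidates.}
Draw $m$ samples. For every way of dividing them into $k$ labeled groups of sizes $n_j\ge2$, form the mixture with parameters
\[
\hat w_j=\frac{n_j}m,\qquad\hat\mu_j=\text{the mean of group }j,\qquad\hat\sigma_j^2=\frac1{d(n_j-1)}\sum_{y\text{ in group }j}|y-\hat\mu_j|^2.
\]
If the true weights and variances are given, use them instead. Keep the mixtures that are $100$-separated. There are at most $k^m$ of them.

Let $\hat f$ be the mixture obtained by grouping the samples according to their true components. Then $\E(\hat w_j/w_j-1)^2\le1/(mw_j)$. Given the grouping, $\E|\hat\mu_j-\mu_j|^2=d\sigma_j^2/n_j$ and $\E(\hat\sigma_j^2/\sigma_j^2-1)^2\le2/(d(n_j-1))$. By Markov's inequality, $m=O(kd/(\beta\eps^2\wmin))$ samples ensure that, with probability at least $1-\beta/2$, for all $j$,
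\[
|\hat w_j/w_j-1|\le\eps,\qquad|\hat\mu_j-\mu_j|\le\eps\sigma_j,\qquad|\hat\sigma_j^2/\sigma_j^2-1|\le\eps/\sqrt d.
\]
In that case $\hat f$ is $100$-separated, so it is on the list. With $t=\hat\sigma_j^2/\sigma_j^2$ we also have
\[
\mathrm{KL}(\hat g_j\,\|\,g_j)=\frac{|\hat\mu_j-\mu_j|^2}{2\sigma_j^2}+\frac d2(t-1-\ln t)\le\eps^2,
\]
and Pinsker's inequality gives $\norm{\hat f-f}_1\le\eps+\sqrt2\,\eps\le3\eps$.

\paragraph{Selecting a candidate.}
Let $\norm{h}_*$ be the maximum of $|h(A)|$ over the sets $A=\{f_1>f_2\}$, where $f_1,f_2$ are candidates. Thus $\norm{f_1-f_2}_1=2\norm{f_1-f_2}_*$ for any two candidates. Let $P$ be the empirical measure of $O(\eps^{-2}\log(k^m/\beta))$ fresh samples. By Hoeffding's inequality, $\norm{P-f}_*\le\eps$ with probability at least $1-\beta/2$, and then $\norm{\hat f-P}_*\le2.5\eps$. Output the candidate $f^*$ that minimizes $\norm{f^*-P}_*$. Then $\norm{f^*-\hat f}_1=2\norm{f^*-\hat f}_*\le10\eps$, so $\norm{f^*-f}_1\le13\eps$. Since $k\le1/\wmin$, the number of samples is as claimed. \qed

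\subsection{Proof of Proposition~\ref{prop:main}}

We first consider two weighted spherical Gaussians $p=wg$ and $p'=w'g'$. Put $q=\ln(p'/p)$ and $D=D(p,p')=(\int q^2g)^{1/2}$. For some constant $c_0$,
\begin{equation}\label{eq:q}
q(\mu+\sigma Z)=c_0+\frac{\sigma}{\sigma'^2}\ip{\mu'-\mu,Z}+\frac12\Big(1-\frac{\sigma^2}{\sigma'^2}\Big)(|Z|^2-d).
\end{equation}
The three terms are orthogonal, so
\begin{equation}\label{eq:D}
D^2=c_0^2+\frac{\sigma^2|\mu-\mu'|^2}{\sigma'^4}+\frac d2\Big(1-\frac{\sigma^2}{\sigma'^2}\Big)^2.
\end{equation}

\begin{lemma}[Localizing a difference]\label{lem:pair}
For measurable sets $V$ and $A$:
\begin{enumerate}
\item[(a)] if $g(V^c)\le2^{-9}$, then $\int_V|p-p'|\ge2^{-11}\,w\min\{1,D\}$;
\item[(b)] $\int_A|p-p'|\le2^{11}\big(\sqrt{g(A)}+\sqrt{g'(A)}\big)\norm{p-p'}_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each term of \eqref{eq:q} has $L_4$ norm at most twice its $L_2$ norm. For the last term this holds because $|Z|^2-d$ has second moment $2d$ and fourth moment $12d(d+4)$. Hence $\int q^4g\le(2\sqrt3D)^4=144D^4$. By Paley--Zygmund, the set $\{|q|\ge D/2\}$ has $g$-measure at least $2^{-8}$, of which at least $2^{-9}$ lies in $V$. On this set
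\[
|p-p'|=p\,|1-e^q|\ge p\,(1-e^{-D/2})\ge\tfrac14p\min\{1,D\},
\]
which proves (a).

Next, $(p-p')_+=p\,(1-e^q)_+\le p\min\{1,|q|\}$. Cauchy--Schwarz and (a) with $V=\R^d$ give
\[
\int_A(p-p')_+\le w\sqrt{g(A)}\,\min\{1,D\}\le2^{11}\sqrt{g(A)}\,\norm{p-p'}_1.
\]
Adding the same bound with $p$ and $p'$ exchanged proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Form a graph whose vertices are the $2k$ components $p_a=w_ag_a$ of the two mixtures. Join $a\neq b$ when $|\mu_a-\mu_b|\le24\lambda\max\{\sigma_a,\sigma_b\}$. By separation, every edge joins a component of $f$ to a component of $f'$. Define the cells
\[
V_a=\{x:\ |x-\mu_a|<|x-\mu_b|\text{ for all }b\ne a\text{ not adjacent to }a\}.
\]
Distinct nonadjacent vertices have disjoint cells. The hyperplanes defining $V_a$ are at distance more than $12\lambda\sigma_a$ from $\mu_a$, so Lemma~\ref{lem:tail} gives $g_a(V_a^c)\le\eta:=2^{-33}$.

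\medskip\noindent\emph{The graph is a union of stars.}
If $a$ is adjacent to $b$ and $\sigma_a\le2\sigma_b$, then $b$ is the only neighbor of $a$. Indeed, a second neighbor $b'$ would satisfy $|\mu_b-\mu_{b'}|\le96\lambda\max\{\sigma_b,\sigma_{b'}\}$, contrary to separation. In particular, every edge has an endpoint of degree one. So each connected piece $S$ of the graph is either a single edge, or a star whose center $b$ has no leaves or at least two. In the second case $\sigma_b>2\sigma_a$ for every leaf $a$, since otherwise $a$ would be the only neighbor of $b$.

\medskip\noindent\emph{Each piece is localized.}
Let $h_S$ be the sum of the components in $S$, those of $f'$ taken with a minus sign, and let $U_S=\bigcup_{a\in S}V_a$. Then $f-f'=\sum_Sh_S$, and the sets $U_S$ are disjoint. We claim that
\begin{equation}\label{eq:local}
\int_{U_S^c}|h_S|\le\tfrac14\norm{h_S}_1.
\end{equation}
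For a single edge this is Lemma~\ref{lem:pair}(b), since $2^{12}\sqrt\eta\le1/4$. Otherwise, let $b$ be the center and $W$ the total weight of the leaves. Each leaf $a$ has $D(p_a,p_b)\ge1/2$ by \eqref{eq:D}. The leaves have disjoint cells, so Lemma~\ref{lem:pair}(a) gives
\[
\norm{h_S}_1\ge\sum_{\text{leaves }a}\Big(\int_{V_a}|p_a-p_b|-\int_{V_a^c}p_a\Big)\ge(2^{-12}-\eta)W\ge2^{-13}W.
\]
Also $\norm{h_S}_1\ge|\int h_S|\ge w_b-W$. The total weight $w_S=w_b+W$ therefore satisfies
\begin{equation}\label{eq:star}
w_S\le\norm{h_S}_1+2W\le2^{15}\norm{h_S}_1.
\end{equation}
The left side of \eqref{eq:local} is at most $\eta w_S$, so the claim follows.

\medskip\noindent\emph{Summing over the pieces.}
By disjointness and \eqref{eq:local},
\begin{equation}\label{eq:sum}
\norm{f-f'}_1\ge\sum_S\int_{U_S}\Big(|h_S|-\sum_{S'\ne S}|h_{S'}|\Big)\ge\sum_S\Big(\norm{h_S}_1-2\int_{U_S^c}|h_S|\Big)\ge\frac12\sum_S\norm{h_S}_1.
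\end{equation}
By \eqref{eq:star} and \eqref{eq:sum}, a piece that is not a single edge has weight at most $2^{16}\norm{f-f'}_1<\wmin$, so it contains no component of $f$. Thus the $k$ components of $f$ lie in $k$ single edges, and these use up all components of $f'$. Now \eqref{eq:sum} is the first assertion.

For the second, let $e_j=\norm{p_j-p_j'}_1/w_j$, so that $\sum_je_j\le2\norm{f-f'}_1/\wmin<2^{-15}$. Clearly $|w_j-w_j'|\le e_jw_j$. Lemma~\ref{lem:pair}(a) gives $D(p_j,p_j')\le2^{11}e_j<1/16$. By \eqref{eq:D}, first $|1-\sigma_j^2/\sigma_j'^2|\le2^{12}e_j<1/8$, and then $|\mu_j-\mu_j'|=O(e_j\sigma_j)$. So the $j$th term of $\dparam$ is $O(e_j)$.
\end{proof}

This completes the proof of the threshold theorem.

\section{An Efficient Iterative Algorithm}\label{sec:iter}

\begin{theorem}\label{thm:iter}
Let $f$ be a $200$-separated mixture with known weights and variances, and suppose we are given points $z_j$ with $|z_j-\mu_j|\le20\lambda\sigma_j$. For any $\delta,\beta\in(0,1)$, one can find points $x_j$ with $\sum_j|x_j-\mu_j|/\sigma_j\le\delta$, with probability at least $1-\beta$, in $\poly(d,\rho_\sigma,1/\wmin,1/\delta,1/\beta)$ time and samples.
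\end{theorem}

Both the separation and the initialization assumed in \cite[Theorem~4.1]{RV17} imply ours.

\subsection{The Algorithm}

Let $j(y)$ be the index of the point $z_j$ nearest to $y$, and let $B_j$ be the ball of radius $20\lambda\sigma_j$ about $z_j$. For $x=(x_1,\dots,x_k)\in\prod_jB_j$, let $f_x$ be the mixture with means $x_j$ and the given weights and variances. Put
\[
F_j(x)=\E_{y\sim f_x}\big[(y-z_j)\ind_{j(y)=j}\big].
\]
Following~\cite{RV17}, we solve $F(x)=F(\mu)$. We do so by a fixed point iteration, without computing a Jacobian. Estimate $F(\mu)$ by an average $\tilde b$ over $N$ samples from $f$. Start at $x=z$ and repeat $T$ times: estimate $F(x)$ by an average $\tilde F$ over $N$ simulated samples from $f_x$, and set
\[
x_j\leftarrow\text{the projection onto }B_j\text{ of }\ x_j+(\tilde b_j-\tilde F_j)/w_j\qquad(1\le j\le k).
\]

\subsection{Convergence Analysis}

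As in \eqref{eq:sum}, we add up the errors of all components. Put $\norm{x}_w=\sum_jw_j|x_j|$ and $R_j(x)=F_j(x)-w_j(x_j-z_j)$.

\begin{lemma}\label{lem:contract}
For $x,x'\in\prod_jB_j$ we have $\sum_j|R_j(x)-R_j(x')|\le\frac12\norm{x-x'}_w$.
\end{lemma}
\begin{proof}
For any unit vectors $u_1,\dots,u_k$,
\[
\sum_j\ip{u_j,R_j(x)}=\sum_iw_i\,\E\,\psi_i(x_i+\sigma_iZ),\qquad\psi_i(y)=\ip{u_{j(y)},y-z_{j(y)}}-\ip{u_i,y-z_i}.
\]
It therefore suffices to show that $x_i\mapsto\E\,\psi_i(x_i+\sigma_iZ)$ is $\frac12$-Lipschitz on $B_i$. Its gradient is $\sigma_i^{-1}\E[Z\psi_i(y)]$, where $y=x_i+\sigma_iZ$. By Cauchy--Schwarz in each direction, the gradient has norm at most $\sigma_i^{-1}(\E\,\psi_i(y)^2)^{1/2}$.

Define $M$ as in Lemma~\ref{lem:tail}, using the vectors $u_j$ and the unit vectors along $z_j-z_i$ for $j\ne i$. For each of these vectors $v$ we have $|\ip{y-z_i,v}|\le\sigma_i(M+20\lambda)$. If $j(y)=i$, then $\psi_i(y)=0$. If $j(y)=j\ne i$, then $y$ lies beyond the bisector of $z_i$ and $z_j$, so
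\[
80\lambda\sigma_i\le\tfrac12|z_i-z_j|\le\sigma_i(M+20\lambda).
\]
In this case $M\ge60\lambda$, and
\[
|\psi_i(y)|\le|\ip{u_j,y-z_i}|+|z_i-z_j|+|\ip{u_i,y-z_i}|\le4\sigma_i(M+20\lambda)\le8\sigma_iM.
\]
Lemma~\ref{lem:tail} now gives $(\E\,\psi_i(y)^2)^{1/2}\le0.08\,\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
Before the projection, the updated point $x^+$ satisfies
\[
w_j(x_j^+-\mu_j)=R_j(\mu)-R_j(x)+(\tilde b_j-F_j(\mu))-(\tilde F_j-F_j(x)).
\]
Projection does not increase the distance to $\mu_j\in B_j$. For a sample $y$ from component $i$ of $f_x$ or of $f$, we have $\E|y-z_{j(y)}|^2\le\E|y-z_i|^2\le401\,d\,\sigma_{\max}^2$. By Cauchy--Schwarz, the norms of the sampling errors, summed over $j$, have expectation $O(\sigma_{\max}\sqrt{kd/N})$. By Lemma~\ref{lem:contract}, each round halves $\E\norm{x-\mu}_w$ up to this additive term. After $T$ rounds,
\[
\E\norm{x-\mu}_w=O\big(\sigma_{\max}(2^{-T}\lambda+\sqrt{kd/N})\big).
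\]
Put $K=\rho_\sigma/(\beta\delta\wmin)$. With $T=O(\log K)$ and $N=O(kdK^2)$, the right side is at most $\beta\delta\wmin\sigma_{\min}$. Markov's inequality finishes the proof.
\end{proof}

\end{document}
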